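\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\OO}{\mathcal O}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\NA}{\overline{\rm NA}}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Mori theory for Sasakian manifolds]{Mori theory for Sasakian manifolds and singularities of the Sasaki--Ricci flow}
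\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the cone and base-point-free theorems for compact Sasakian manifolds with arbitrary Reeb field, run the minimal model program in the irregular case, and determine where the Sasaki--Ricci flow becomes singular and when it collapses.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Our goal is to carry the minimal model program of \cite{BCHM10} over to Sasakian manifolds whose Reeb flow need not be periodic. Let $(M,\eta,\xi)$ be a compact connected Sasakian manifold of dimension $2n+1\geq 3$ and let $Y=M\times\R$ be its cone. Let $\T$ be the closure of the Reeb flow and $G$ its complexification. Then $M$ is \emph{quasi-regular} if $\dim\T=1$ and \emph{irregular} otherwise. The Reeb field and the radial field span a holomorphic foliation of $Y$, whose transverse canonical class we denote by $K^T$.

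\begin{theorem}[MMP with scaling]\label{t-mmp}
Let $M$ be irregular and put $\alpha_t=[d\eta]+tK^T$. There are numbers $0=t_0<t_1<\dots<t_l<\infty$ and $G$-equivariant birational contractions of klt varieties
\[Y=Y_1\dashrightarrow Y_2\dashrightarrow\dots\dashrightarrow Y_l\]
with the following properties.
\begin{enumerate}
\item The radial flow on $Y_i$ is proper with compact quotient $M_i$. For $t_{i-1}<t<t_i$ the transform of $\alpha_t$ is transversely K\"ahler on $M_i$.
\item For $i<l$ there are closed $G$-invariant subsets $N_i^+\subset Y_i$ and $N_i^-\subset Y_{i+1}$, the second of codimension $\geq2$, such that $Y_i\setminus N_i^+\cong Y_{i+1}\setminus N_i^-$. There are $G$-invariant morphisms $N_i^\pm\to F_i$ to a projective algebraic set, and $K^T$ is negative on the fibers of $N_i^+$ and positive on the fibers of $N_i^-$.
\item There is a $G$-invariant morphism $Y_l\to B$ onto a projective variety of dimension $<n$, with connected fibers on which $K^T$ is negative.
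\end{enumerate}
\end{theorem}

Thus the program of an irregular Sasakian manifold always ends with a transverse Fano fibration over an ordinary projective variety.

A Sasakian version of the analytic minimal model program of Song and Tian \cite{ST17} was proposed by Chang, Han, Lin and Wu \cite[Section 2]{CHLW26}, and its divisorial contractions are studied in dimension five in \cite{CLW22}. It is formulated there for quasi-regular manifolds. In that case the leaf space is a projective klt pair, and the algebraic part of the program is given by \cite{BCHM10}, \cite{DH24}, \cite{HX26} and \cite{HW26}. For irregular manifolds the leaf space is not Hausdorff. A numerical description of the transverse K\"ahler cone was recently given in \cite{Num26}, but to our knowledge there was no cone theorem, base-point-free theorem or minimal model program in this setting. Approximation by quasi-regular Reeb fields does not directly give a base-point-free theorem, because it does not preserve nefness and because a limit of semipositive forms need only be a current.

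The next theorem is the Sasakian form of Tosatti's transcendental base-point-free conjecture (see \cite[Conjecture 1.2]{FT18}), which was proved for K\"ahler varieties by Hacon and Xie \cite{HX26}. A holomorphic map from $Y$ which is constant on the leaves is $G$-invariant. So in the irregular case a big class cannot be pulled back from a variety, and semiampleness takes the following shape.

\begin{theorem}[Transverse base-point-free theorem]\label{t-bpf}
Let $M$ be a compact Sasakian manifold and $\alpha\in H^{1,1}_B(M,\R)$ a nef class such that $\alpha-K^T$ is transversely K\"ahler. Let $N=\Null(\alpha)\subset Y$.
\begin{enumerate}
\item $N$ is Zariski closed, and $\alpha$ contains a smooth semipositive basic form which is transversely positive outside $N$.
\item There is a $G$-invariant holomorphic map $\pi:N\to B$ onto a projective algebraic set such that $\alpha|_N$ is the pullback of a K\"ahler class. Its fibers are connected and of positive transverse dimension, and $K^T$ is negative on them.
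\item If $\alpha^n=0$, then $N=Y$. Otherwise $N\neq Y$ and $\alpha$ contains a current $\theta+dd^c\psi\geq\delta\,d\eta$, where $\delta>0$, $\theta$ is a smooth basic form, and $\psi$ is basic, smooth outside $N$, and tends to $-\infty$ along $N$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cone theorem]\label{t-cone}
Let $\omega$ be a transverse K\"ahler class on a compact Sasakian manifold $M$. There are finitely many transverse rational curves $\Sigma_i$ with $K^T\cdot\Sigma_i<0$ such that
\[\NA(M)=\NA(M)_{K^T+\omega\geq0}+\sum\R^+[\Sigma_i].\]
\end{theorem}

These results describe the first singular time of the Sasaki--Ricci flow $\partial_t\omega=-\Ric^T(\omega)$ of Smoczyk, Wang and Zhang \cite{SWZ10}. For the K\"ahler--Ricci flow, (1) below is due to Collins and Tosatti \cite{CT15}, while (2) was conjectured by Tosatti and Zhang \cite{TZ18} and proved in \cite{HX26}.

\begin{theorem}\label{t-flow}
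Let $\omega(t)$, $0\leq t<T<\infty$, be a maximal solution of the Sasaki--Ricci flow on a compact Sasakian manifold, starting from any transverse K\"ahler form $\omega_0$. Let $N=\Null([\omega_0]+TK^T)$.
\begin{enumerate}
\item On $M\setminus N$, the forms $\omega(t)$ converge locally smoothly to a transverse K\"ahler form. The transverse Ricci curvature is unbounded near every point of $N$.
\item The volume tends to zero if and only if $N=Y$. In this case there is a transverse Fano fibration $Y\to B$ over a projective variety, the limit class is pulled back from a K\"ahler class on $B$, and the volume is asymptotic to $c(T-t)^{n-\dim B}$ for some $c>0$.
\end{enumerate}
\end{theorem}

\subsection{The structure of the proof}
The results depend on each other as follows.
\begin{itemize}
\item The existence of canonical models for transcendental adjoint classes gives a K\"ahler compactification of $Y$ adapted to $\alpha$ (Section \ref{s-comp}).
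\item The fixed points of this compactification give Theorem \ref{t-bpf} (Section \ref{s-bpf}) and Theorem \ref{t-cone} (Section \ref{s-cone}).
\item Theorem \ref{t-mmp} is proved independently, from a finite generation statement (Section \ref{s-mmp}).
\item Theorem \ref{t-bpf} implies Theorem \ref{t-flow} (Section \ref{s-app}).
\end{itemize}

\subsection{Sketch of the proof}
We regard the leaf space as a K\"ahler quotient by the non-closed subgroup of $\T$ generated by $\xi$, and we do all the birational geometry before taking the quotient.

Let $\alpha$ be as in Theorem \ref{t-bpf}. A rational Reeb field close to $\xi$ compactifies $Y$ to an orbifold $\mathbb P^1$-bundle $Z$. The class $\alpha$ extends to a big adjoint class on $Z$, usually not nef. We show that its canonical model $W$ still contains $Y$. Let $h$ be the Hamiltonian of $\xi$ on $W$. Since $\alpha$ is nef, each radial trajectory in $Y$ starts at a fixed point with $h\leq0$ and ends at one with $h>0$. The trajectories which cross the level $h=0$ carry a reduced K\"ahler form. The others form the null locus, and $\pi$ sends each of them to its starting point. We then glue a smooth semipositive form out of local potentials at these fixed points.

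For Theorem \ref{t-mmp}, irregularity forces a linear lower bound on the weights of pluricanonical forms on $Y$. It follows that the canonical algebra of the cone singularity is finitely generated. The steps of the program are the $\xi$-quotients of its $\Proj$ at decreasing levels. The description of flips as variations of a quotient is due to Guillemin and Sternberg \cite{GS89}, Reid, and Thaddeus \cite{Tha96}, and was related to the K\"ahler--Ricci flow by La Nave and Tian \cite{LT16}. Canonical models of K\"ahler cones also appear in the study of expanding solitons in \cite{CDS24}.

\subsection{Open problems}
We do not treat the metric part of the picture in \cite{CHLW26}, that is, Gromov--Hausdorff convergence and the continuation of the flow past a singular time. Theorem \ref{t-mmp} supplies the spaces on which to state it in the irregular case.

\begin{conjecture}
The Sasaki--Ricci flow starting from $d\eta$ continues on $M_i$ for $t_{i-1}<t<t_i$, and the spaces of leaf closures vary continuously in the Gromov--Hausdorff topology.
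\end{conjecture}

Our arguments use the cone $Y$, but the statement of Theorem \ref{t-bpf}(1) makes sense without it.

\begin{conjecture}
For a homologically orientable transversely K\"ahler foliation of a compact manifold, a nef basic class $\alpha$ such that $\alpha-K^T$ is transversely K\"ahler contains a smooth semipositive basic form.
\end{conjecture}

\section{Preliminaries}

We use \cite{KM98} for the language of the minimal model program and \cite{BG08} for Sasakian geometry. We put $d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=i\partial\bar\partial$. When a divisor $D$ is regarded as a $(1,1)$-class or a current, it is normalized to have class $2\pi c_1(D)$.

\subsection{The cone}
Write $\rho=\log r^2$ for the coordinate on the second factor of $Y$, so that $M=\{\rho=0\}$ and $\eta=d^c\rho$. For $\zeta$ in the Lie algebra $\ft$ of $\T$, put $\partial_\zeta=-\frac12J\zeta$. If $f$ is a $\T$-invariant function, then
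\begin{equation}\label{e-ham}
d^cf(\zeta)=\partial_\zeta f,\qquad \iota_\zeta dd^cf=-d(\partial_\zeta f).
\end{equation}
On $Y$ we have $\partial_\xi=\partial/\partial\rho$. On any $G$-variety we call the flow of $\partial_\xi$ the \emph{radial flow} and its orbits \emph{trajectories}.

A \emph{rational Reeb field} is an element $\xi_0\in\ft$ which generates a circle and satisfies $\eta(\xi_0)>0$. There are such fields arbitrarily close to $\xi$. Every orbit of $\partial_{\xi_0}$ meets $M$ exactly once. The corresponding subgroup $\C^*\subset G$ makes $Y$ a Seifert bundle over a projective orbifold, that is, over a klt pair $(S,\Delta)$ with an ample $\Q$-divisor $L$. The divisor $K_Y$ is the pullback of $K_S+\Delta$, and the parts of weight $k$ are
\begin{equation}\label{e-weights}
H^0(Y,mK_Y)_k=H^0\bigl(S,\lfloor m(K_S+\Delta)+kL\rfloor\bigr).
\end{equation}
Adding a vertex gives a normal affine variety $\hat Y=Y\cup\{o\}$ with an algebraic action of $G$. See \cite[Chapter 7]{BG08}, \cite{Kol04} and \cite[Section 2]{CS18}.

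If $f$ is a function or a pluricanonical form of weight $\chi\in\ft^*$, its \emph{$\xi$-weight} is $\lambda(f)=\langle\chi,\xi\rangle$, so that $\partial_\xi|f|^2=\lambda(f)|f|^2$. Nonconstant weight vectors in $\OO(\hat Y)$ have positive $\xi$-weight. Since $\xi$ generates $\T$, distinct characters have distinct $\xi$-weights. Hence on a normal projective $G$-variety the trajectory of a point $z$ has limits $z^-$ and $z^+$ in backward and forward time, and these are $G$-fixed. This can be read off from an equivariant projective embedding.

\subsection{Basic classes}
A form on $Y$ is \emph{basic} if it is invariant under $\xi$ and $\partial_\xi$ and its contractions with them vanish. These are the same as basic forms on $M$, and they are $\T$-invariant. Basic cohomology is finite dimensional and satisfies Poincar\'e duality, the hard Lefschetz theorem and the $dd^c$-lemma \cite{EKA90}. The \emph{nef cone} is the closure of the transverse K\"ahler cone in $H^{1,1}_B(M,\R)$, and $\NA(M)$ is its dual cone.

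A volume form $v$ is a metric on the canonical bundle, with curvature $dd^c\log v$. Let $\vol=(d\eta)^n\wedge d\rho\wedge\eta$. Its curvature $\kappa$ is basic, and $K^T=[\kappa]$.

\begin{definition}
A \emph{transverse subvariety} of dimension $d$ is a $G$-invariant irreducible closed subvariety $V\subset Y$ of dimension $d+1$. For $\alpha=[\theta]$ we put $\alpha^d\cdot V=\int_{V\cap M}\theta^d\wedge\eta$. If $\alpha$ is nef, $\Null(\alpha)$ is the union of all such $V$ with $d>0$ and $\alpha^d\cdot V=0$. A \emph{transverse rational curve} is a transverse subvariety of dimension one whose image in $S$ is a rational curve.

Let $A$ be an invariant subvariety of a $\Q$-Gorenstein $G$-variety. We say that $K^T$ is \emph{negative} (resp.\ \emph{positive}) \emph{on $A$} if the canonical bundle has a smooth metric near $A$, invariant under $\xi$ and $\partial_\xi$, whose curvature restricted to $A$ is negative (resp.\ positive) transversally to the leaves.
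\end{definition}

\begin{lemma}\label{l-moment}
Let $\theta$ be a closed basic $2$-form. There are basic functions $\mu_\zeta$, linear in $\zeta\in\ft$, such that $d\mu_\zeta=-\iota_\zeta\theta$ and $\mu_\xi=0$.
\end{lemma}
\begin{proof}
The form $\iota_\zeta\theta$ is closed and basic, and $\iota_\zeta d\eta=-d(\eta(\zeta))$ is exact in the basic complex. Let $\beta$ be a closed basic $1$-form. The function $\beta(\zeta)$ is constant. Contracting the identity $\beta\wedge(d\eta)^n=0$ with $\zeta$ and integrating against $\eta$ shows that $\beta(\zeta)=0$. The same operation applied to $\theta\wedge\beta\wedge(d\eta)^{n-1}=0$ then gives
\[\int_M\iota_\zeta\theta\wedge\beta\wedge(d\eta)^{n-1}\wedge\eta=0.\]
By hard Lefschetz and Poincar\'e duality, $\iota_\zeta\theta$ is exact. We take for $\mu_\zeta$ the primitive of $-\iota_\zeta\theta$ with mean zero.
\end{proof}

\subsection{The minimum principle}
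The following is the smooth case of Kiselman's minimum principle \cite{Kis78}.

\begin{lemma}\label{l-min}
Let $\theta$ be a closed basic $(1,1)$-form and $\varphi$ a smooth $\T$-invariant function on $Y$ such that $\Omega=\theta+dd^c\varphi>0$. Let $O$ be the union of the trajectories on which $\partial_\xi\varphi$ has a zero. Then $O$ is open, the minimum $\varphi_{\min}$ of $\varphi$ along trajectories is smooth and basic on $O$, and $\theta+dd^c\varphi_{\min}$ is transversely positive on $O$. This form and $\Omega$ have the same restriction to the hypersurface $\{\partial_\xi\varphi=0\}$.
\end{lemma}
\begin{proof}
Since $\theta$ vanishes on the leaves, $\varphi$ is strictly convex along trajectories. By the implicit function theorem, $O$ is open, $H=\{\partial_\xi\varphi=0\}$ is a smooth hypersurface transverse to the trajectories, and $\varphi_{\min}$ is smooth. The differential of $\varphi-\varphi_{\min}$ vanishes at every point of $H$, so $dd^c(\varphi-\varphi_{\min})$ restricts to zero on $H$. Finally, the complex tangent space of $H$ is complementary to the leaves, and $\Omega$ is positive on it.
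\end{proof}

\subsection{Fixed points}
Let $U$ be a normal affine $G$-variety with a fixed point $x$. Embed $U$ in an affine space, with $x$ as the origin, by weight vectors $(z,z_+,z_-)$ whose $\xi$-weights are respectively zero, positive and negative. Assume that $z_+$ is not identically zero on $U$. Put
\[U^+=U\cap\{z_+\neq0\},\qquad A_x=U^+\cap\{z=0,\ z_-=0\}.\]
Thus $A_x$ is the union of the nonconstant trajectories starting at $x$.

\begin{lemma}\label{l-fixed}
Let $\C^*\subset G$ be generated by a rational element of $\ft$ for which the weights of the coordinates have the same signs as for $\xi$.
\begin{enumerate}
\item The morphism $U^+/\C^*\to U/\!/\C^*$ is projective and surjective with connected fibers. Its fiber over the image of $x$ is $A_x/\C^*$.
\item If $\dim A_x=1$, then $U\cap\{z_+=0\}$ contains a prime divisor through $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The morphism is $\Proj\bigoplus_{k\geq0}\OO(U)_k\to\Spec\OO(U)_0$, see \cite[Section 1]{Tha96}. It is projective and dominant. A regular function on the source is integral over $\OO(U)_0$, so by normality of $U$ it lies in $\OO(U)_0$. Hence the fibers are connected. A point of $U^+$ has the same image as $x$ if and only if $x$ is in the closure of its orbit, that is, if and only if $z=0$ and $z_-=0$.

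(2) By (1), $A_x$ is a single orbit. Choose a component $z_1$ of $z_+$ which does not vanish on it. The closed subset $\{z_1=0\}$ of $U^+/\C^*$ misses the fiber over $x$, hence all nearby fibers. So near $x$ the set $\{z_+=0\}$ equals the hypersurface $\{z_1=0\}$.
\end{proof}

\subsection{The transcendental MMP}
We need the following case of \cite[Theorem 1.1]{HX26}. For projective varieties, which is all that we use, it was first proved in \cite{DH24}.

\begin{theorem}\label{t-model}
Let $(Z,D)$ be a projective klt pair and $\beta$ a K\"ahler class such that $\gamma=K_Z+D+\beta$ is big. There are a bimeromorphic contraction $Z\dashrightarrow W$ to a normal compact variety with rational singularities and a K\"ahler class $\gamma_W$ on $W$ such that, on a common resolution $p:\tilde Z\to Z$, $q:\tilde Z\to W$,
\[p^*\gamma=q^*\gamma_W+E\]
with $E$ an effective $q$-exceptional $\R$-divisor.
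\end{theorem}

We record three standard complements. First, $W$ is Moishezon and K\"ahler with rational singularities, hence projective \cite{Nam02}. Second, $E$ is the negative part of $p^*\gamma$ \cite[Lemma A.5]{DHY23}. Thus every closed positive current in $p^*\gamma$ dominates $E$, and $W$ is unique.

Third, an action of $G$ on $(Z,D)$ induces one on $W$. Indeed $G$ is connected, so it preserves $\gamma$, and uniqueness gives a homomorphism $G\to{\rm Aut}(W)$. This is a morphism on the open subset of $G$ over which the graph of the rational action is flat with integral fibers. By translation it is a morphism everywhere.

\section{K\"ahler compactifications of the cone}\label{s-comp}

In this section and the next, $\omega$ is a transverse K\"ahler form, $\theta=\omega+\kappa$, and $\alpha=[\theta]$ is nef.

\begin{proposition}\label{p-comp}
There is a normal projective $G$-variety $W$, containing $Y$ as an invariant open subset, with a $\T$-invariant K\"ahler form $\Omega$ such that the following hold.
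\begin{enumerate}
\item $\Omega|_Y=\theta+dd^c\varphi$ for a smooth $\T$-invariant function $\varphi$.
\item $h=\partial_\xi\varphi$ extends to a continuous function on $W$, strictly increasing along nonconstant trajectories.
\item $h(y^-)\leq0<h(y^+)$ for all $y\in Y$.
\item There is no prime divisor on $W$ whose general point $z$ satisfies $h(z^+)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf Step 1.} \emph{We extend $\alpha$ to an adjoint class on a $\mathbb P^1$-bundle.}
Fix $\epsilon>0$ such that $\omega\pm2\epsilon\,d\eta$ are transversely positive. Let $\xi_0$ be a rational Reeb field close to $\xi$, with group $\C^*$ and quotient $S$. Let $Z=(Y\times\mathbb P^1)/\C^*$. This is a projective orbifold with an action of $G$. The complement of $Y$ consists of two disjoint prime divisors $S_0$ and $S_\infty$, reached as $\rho\to-\infty$ and $\rho\to+\infty$ respectively.

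Let $\mu_\zeta$ be given by Lemma \ref{l-moment} for $\omega$. Define functions $g$ and $\rho_0$, both vanishing on $M$, by
\[\partial_{\xi_0}g=-\mu_{\xi_0},\qquad\partial_{\xi_0}\rho_0=1.\]
Let $e^k\vol$ be the $\C^*$-invariant volume form which equals $\vol$ along $M$. The functions $g,k,\rho_0$ are $\T$-invariant. As $\xi_0\to\xi$ they converge to $0,0,\rho$ smoothly on compact sets. The functions $\partial_{\xi_0}g$, $\partial_{\xi_0}k$ and $\partial_{\xi_0}\rho_0$ are basic, and $\partial_\xi$ commutes with $\partial_{\xi_0}$. So $\partial_\xi g$, $\partial_\xi k$ and $\partial_\xi\rho_0$ are $\C^*$-invariant, and therefore
\begin{equation}\label{e-unif}
\partial_\xi g\to0,\qquad\partial_\xi k\to0,\qquad\partial_\xi\rho_0\to1\qquad\text{uniformly on }Y.
\end{equation}

By \eqref{e-ham}, the closed $(1,1)$-forms $\omega+dd^cg$ and $dd^c\rho_0$ descend to orbifold forms on $S$. For $\xi_0$ close to $\xi$, the forms $\omega+dd^cg\pm2\epsilon\,dd^c\rho_0$ are K\"ahler on $S$, since this can be checked along $M$. Choose $a>0$ so that $e^{a\rho_0}$ is the square norm of a hermitian metric on the Seifert bundle, and put
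\[f(x)=\frac{4\epsilon}{a}\log(1+e^{ax})-2\epsilon x.\]
Then $f'$ increases from $-2\epsilon$ to $2\epsilon$, and $\omega+dd^c(g+f(\rho_0))$ extends to an orbifold K\"ahler form on $Z$, of Fubini--Study type on the fibers. It has continuous strictly plurisubharmonic potentials, so its class $\beta_0$ is K\"ahler \cite{Var89}. The form $e^k\vol$ is an orbifold metric on $K_Z+S_0+S_\infty$. Put
\[\Phi=g+k+f(\rho_0).\]
Then $\theta+dd^c\Phi$ extends to an orbifold form $\Theta$ on $Z$, whose class is
\[\gamma=K_Z+(1-\delta)(S_0+S_\infty)+\bigl(\beta_0+\delta(S_0+S_\infty)\bigr).\]
For small $\delta>0$ the pair is klt and the last summand is K\"ahler.

The function $h_Z=\partial_\xi\Phi$ extends continuously to $Z$. By \eqref{e-unif} we may fix $\xi_0$ so that
\begin{equation}\label{e-ends}
h_Z<-\epsilon\ \text{ on }S_0,\qquad h_Z>\epsilon\ \text{ on }S_\infty.
\end{equation}
In particular $\Phi\geq\epsilon|\rho|-C$ on $Y$.

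\medskip
\noindent{\bf Step 2.} \emph{We pass to the canonical model.}
Let $0<s<\epsilon$. Since $\alpha$ is nef, there is a smooth basic function $\varphi_s$ such that $\theta+s\,d\eta+dd^c\varphi_s$ is transversely positive. Let $f_s$ be a smooth function with $f_s''>0$ whose derivative increases from $s$ to $\epsilon$, and put $u_s=\varphi_s+f_s(\rho)$. Then $\theta+dd^cu_s$ is a K\"ahler form on $Y$. The function $u_s-\Phi$ is bounded above, so it extends to a $\Theta$-psh function on $Z$. Thus $\gamma$ contains a positive current whose absolutely continuous part has positive volume, and $\gamma$ is big by \cite{Bou02}.

Let $W,p,q,E$ be given by Theorem \ref{t-model}, with $p$ and $q$ equivariant. Let $\Omega\in\gamma_W$ be a $\T$-invariant K\"ahler form, and write
\[q^*\Omega+E=p^*(\Theta+dd^cv),\]
where $v$ is $\Theta$-psh and $\sup v=0$. Then $v$ is $\T$-invariant. Put $\varphi=\Phi+v$. Every positive current in $p^*\gamma$ dominates $E$, so $(u_s-\varphi)\circ p$ extends to a $q^*\Omega$-psh function on $\tilde Z$. In particular
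\begin{equation}\label{e-lower}
\varphi\geq u_s-C_s\qquad\text{on }Y.
\end{equation}

\medskip
\noindent{\bf Step 3.} \emph{$Y$ embeds in $W$.}
By \eqref{e-lower}, $v$ is locally bounded on $Y$, so $E$ is disjoint from $p^{-1}(Y)$. A curve contracted by $p$ over $Y$ is therefore $q^*\gamma_W$-trivial, hence contracted by $q$. So $Y\dashrightarrow W$ is a morphism, and $\theta+dd^c\varphi$ is the pullback of $\Omega$. In particular $\varphi$ is smooth.

Suppose that this morphism contracts a curve $C\subset Y$, not necessarily complete. A $q^*\Omega$-psh function is constant on the fibers of $q$, so $u_s-\varphi$ is constant on $C$. Then the K\"ahler form $\theta+dd^cu_s$ vanishes on $C$, which is absurd. Thus $Y\to W$ is birational and quasi-finite, and it is an open embedding by Zariski's main theorem. This proves (1).

\medskip
\noindent{\bf Step 4.} \emph{The Hamiltonian.}
By \eqref{e-ham}, $dh=-\iota_\xi\Omega$ on $Y$. The smooth closed $1$-form $\iota_\xi q^*\Omega$ is exact on a Zariski open subset of $\tilde Z$, hence exact. So $h$ extends smoothly to $\tilde Z$. Its differential vanishes along the fibers of $q$, so it descends to $W$. Its derivative along a trajectory is $2\Omega(\partial_\xi,J\partial_\xi)$. This proves (2).

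Along the trajectory of $y\in Y$, the quotient $\varphi/\rho$ tends to $h(y^\pm)$ as $\rho\to\pm\infty$. By \eqref{e-lower}, $h(y^+)\geq\epsilon$ and $h(y^-)\leq s$. Letting $s\to0$ gives (3).

Finally, suppose that $D\subset W$ is a prime divisor whose general point satisfies $h(z^+)=0$. By (3), $D$ does not meet $Y$. As $Z\dashrightarrow W$ extracts no divisors, $D$ is the transform of $S_0$ or $S_\infty$. The map is an isomorphism on an invariant open set containing the general point of $D$, and there $\partial_\xi v=h-h_Z$. Follow a general trajectory in $D$ and use \eqref{e-ends}. If $D$ comes from $S_0$, then $\partial_\xi v>\epsilon/2$ for large times, so $v\to+\infty$ in forward time. If $D$ comes from $S_\infty$, then $h\leq0$ and $\partial_\xi v<-\epsilon$ at all times, so $v\to+\infty$ in backward time. Both contradict $v\leq0$, and (4) follows.
\end{proof}

\section{The transverse base-point-free theorem}\label{s-bpf}

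We keep the notation of Proposition \ref{p-comp}, and we define
\[N=\{y\in Y\mid h(y^-)=0\},\qquad\pi(y)=y^-,\qquad B=\pi(N).\]
We will see at the end that $N=\Null(\alpha)$. The set $N$ is $G$-invariant. It is closed, since its complement consists of the points whose trajectory meets $\{h<0\}$.

For a fixed point $x\in W$, choose an invariant affine neighborhood and coordinates $(z,z_+,z_-)$ as in Lemma \ref{l-fixed}. Near $x$ we have $\Omega=dd^cw_x$, where $w_x$ is smooth and strictly plurisubharmonic near the origin of the ambient space. By averaging we may take $w_x$ to be $\T$-invariant. By \eqref{e-ham}, $h=h(x)+\partial_\xi w_x$ near $x$. In particular $h$ is locally constant on the fixed locus, and so takes finitely many values there.

\begin{lemma}\label{l-local}
Let $x\in B$. For small $r>0$, let $O_x$ be the union of the trajectories in $Y$ which meet $\{|z|,|z_+|,|z_-|<r\}$.
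\begin{enumerate}
\item There is a smooth basic function $b_x$ on $O_x$ with $\theta+dd^cb_x=0$.
\item $N\cap O_x=O_x\cap\{z_-=0\}$, and on this set $\pi=(z,0,0)$.
\item On $N\cap O_x$, the function $b_x+w_x(z,0,0)$ equals the backward limit $\varphi_N$ of $\varphi$ along trajectories.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $h(x)=0$, we have $\partial_\xi(\varphi-w_x)=0$ near $x$. Along a trajectory, $z$ is constant, $|z_+|$ increases and $|z_-|$ decreases, so the trajectory meets our polyball in an interval. Hence $\varphi-w_x$ extends to a basic function $b_x$ on $O_x$. This proves (1), and (3) will follow from (2).

If $z_-(y)=0$, then $y^-=(z,0,0)$ and $h(y^-)=0$. For the converse, expand $w_x$ in $z'=(z_+,z_-)$. By $\T$-invariance there are no linear terms. The terms $z'_jz'_k$ which occur have weight zero and are killed by $\partial_\xi$. The terms $z'_j\bar z'_k$ occur only for equal weights, and form a positive definite hermitian form. Therefore
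\[h=\partial_\xi w_x\leq C|z_+|^2-c|z_-|^2\]
on a closed polyball of some radius $r_0$, with $c>0$. Let $r\ll r_0$. If $y\in O_x$ and $z_-(y)\neq0$, its backward trajectory reaches a point with $|z_-|=r_0$ and $|z_+|<r$. There $h<0$, so $y\notin N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-bpf}]
By Lemma \ref{l-local}, $N$ is analytic, $\pi$ is holomorphic, and
\begin{equation}\label{e-pull}
\theta|_N+dd^c\varphi_N=\pi^*\Omega.
\end{equation}
The quotient of $N$ by a rational Reeb field is a closed analytic subset of a projective variety. So $N$ is Zariski closed and $B$ is a projective algebraic set.

\begin{claim}\label{c-fibers}
For $x\in B$ we have $\pi^{-1}(x)=A_x$. This set is connected of positive transverse dimension, and $K^T$ is negative on it.
\end{claim}
\begin{proof}
Apply Lemma \ref{l-fixed} with a rational Reeb field close to $\xi$. The image of $\pi^{-1}(x)=A_x\cap Y$ in the connected set $A_x/\C^*$ is open and nonempty. It is also compact, being the image of $\pi^{-1}(x)\cap M$. So $\pi^{-1}(x)=A_x$.

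If $\dim A_x=1$, there is a prime divisor through $x$ contained in $\{z_+=0\}$. The forward limits $(z,0,0)$ of its points form a connected set of fixed points containing $x$, so $h$ vanishes on them. This contradicts Proposition \ref{p-comp}(4). Finally, $e^{b_x}\vol$ is an invariant volume form on $O_x\supset A_x$, with curvature $\kappa+dd^cb_x=-\omega$.
\end{proof}

If $N=Y$, then \eqref{e-pull} is a smooth semipositive representative of $\alpha$. Suppose now that $N\neq Y$. Choose $\delta>0$ so that every negative value of $h$ on the fixed locus is less than $-\delta$. Let $\psi$ be the infimum of $\varphi+\delta\rho$ along trajectories. It is upper semicontinuous, and it equals $-\infty$ on $N$. Outside $N$ the derivative $h+\delta$ changes sign on each trajectory. Applying Lemma \ref{l-min} to
\[(\theta-\delta\,d\eta)+dd^c(\varphi+\delta\rho)=\Omega,\]
we see that $\psi$ is smooth outside $N$ and that $\theta+dd^c\psi\geq\delta\,d\eta$. If $N=\emptyset$, this is a transverse K\"ahler form. Otherwise we have to remove the poles of $\psi$.

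\begin{claim}\label{c-near}
There is a smooth basic $\theta$-psh function $\psi_0$ on a neighborhood of $N$.
\end{claim}
\begin{proof}
We use Richberg's gluing method, see \cite[Section I.5.E]{Dem}. Choose finitely many points $x_j\in B$, with data $O_j,b_j,w_j,r_j$ and weight zero coordinates $z^{(j)}$ as in Lemma \ref{l-local}, such that the sets $O_j\cap\{|z^{(j)}|<r_j/3\}$ cover $N\cap M$. For small $\tau>0$ the functions
\[\psi_j=b_j+w_j(z^{(j)},0,0)+\tau\bigl(r_j^2/4-|z^{(j)}|^2\bigr)\]
are smooth, basic and $\theta$-psh on $O_j$. On $N\cap O_j$ we have $\psi_j-\varphi_N=\tau(r_j^2/4-|z^{(j)}|^2)$.

The set $N\cap M\cap O_j\cap\{|z^{(j)}|\leq2r_j/3\}$ is compact, since it is the preimage of a compact set under $\pi|_{N\cap M}$. Choose an open set $O_j'\Subset O_j\cap M$ containing it. On $N\cap\partial O'_j$ we have $\psi_j<\varphi_N$. On the other hand, every point of $N\cap M$ lies in some $O'_k$ and satisfies $\psi_k>\varphi_N$ there. By compactness, on a small $\T$-invariant neighborhood of $N\cap M$, each $\psi_j$ is smaller along $\partial O_j'$ than the maximum of the other functions, by a fixed amount. On this neighborhood the regularized maximum of the $\psi_j|_{O_j'}$, with a small parameter, is smooth. It is locally a regularized maximum of basic $\theta$-psh functions, so it is basic and $\theta$-psh.
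\end{proof}

For a large constant $A$, the regularized maximum of $\psi$ and $\psi_0-A$ is a smooth basic $\theta$-psh function on all of $M$. It agrees with $\psi$ outside a neighborhood of $N$ which shrinks to $N$ as $A\to\infty$. Take a convex combination of a sequence of these functions, with coefficients decreasing fast enough for convergence in $C^\infty$. This gives a smooth semipositive form in $\alpha$ which is transversely positive outside $N$.

It remains to identify $N$. If $V\not\subset N$ is a transverse subvariety of dimension $d$, then $\alpha^d\cdot V>0$ by what we just proved. If $V$ is an irreducible component of $N$, then $d>\dim\pi(V)$ by Claim \ref{c-fibers}, so $\alpha^d\cdot V=0$ by \eqref{e-pull}. Hence $N=\Null(\alpha)$, and $N=Y$ if and only if $\alpha^n=0$. All three statements now follow.
\end{proof}

\section{The cone theorem}\label{s-cone}

Let $M'\subset M$ be the union of the closed Reeb orbits, that is, of the one-dimensional $\T$-orbits. It is the preimage of the fixed locus $S^G$, so it has finitely many connected components. Since $\T$ has finitely many isotropy groups on $M$, the lengths $\int\eta$ of these orbits take finitely many values. Let $\ell$ be the largest.

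\begin{proposition}\label{p-curve}
Let $\omega$ be a transverse K\"ahler form such that $\alpha=K^T+[\omega]$ is nef but not transversely K\"ahler. Then there is a transverse rational curve $\Sigma$ with $\alpha\cdot\Sigma=0$ such that either
\begin{enumerate}
\item[(a)] $\Sigma$ is the closure of a $G$-orbit, or
\item[(b)] $\Sigma\cap M\subset M'$ and $\omega\cdot\Sigma\leq8\pi n\ell$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Theorem \ref{t-bpf}, $N\neq\emptyset$. Pick $x\in B$ and a rational Reeb field $\xi_1$ very close to $\xi$, with quotient $(S_1,\Delta_1)$. Consider the contraction of Lemma \ref{l-fixed}. Its fiber $Q=A_x/\C^*$ has positive dimension. Since $A_x\subset Y$, after shrinking the base we may regard its source as an open subset of $S_1$.

The volume form $e^{b_x}\vol$ has curvature $-\omega$. Take the $\C^*$-invariant volume form which agrees with it along $M\cap O_x$. Its curvature converges to $-\omega$ on the compact set $A_x\cap M$ as $\xi_1\to\xi$. So $-(K_{S_1}+\Delta_1)$ is ample on $Q$, and is relatively ample after shrinking the base again.

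By \cite[Theorem 1]{Kaw91}, the locus of positive dimensional fibers of such a contraction is covered by contracted rational curves $C$ with $0<-(K_{S_1}+\Delta_1)\cdot C\leq2n$. By specialization we find such a curve in $Q$. By Borel's fixed point theorem, the closure of its $G$-orbit in the Chow variety of $Q$ contains an invariant cycle. Replacing $C$ by a component of this cycle, we may assume that $C$ is $G$-invariant. Let $\Sigma\subset A_x$ be its preimage. Then $\alpha\cdot\Sigma=0$ by \eqref{e-pull}.

If $G$ acts nontrivially on $C$, we are in case (a). Otherwise $\Sigma\cap M\subset M'$. Let $\kappa_1$ be the curvature of the $\C^*$-invariant volume form which equals $\vol$ along $M$. It represents $2\pi c_1(K_{S_1}+\Delta_1)$, so integration along the Reeb orbits gives $-\int_{\Sigma\cap M}\kappa_1\wedge\eta\leq4\pi n\ell$. We may assume that $\xi_1$ was chosen so that $\kappa_1-\kappa\leq\omega/2$ on the contact distribution. Then
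\[\omega\cdot\Sigma=-K^T\cdot\Sigma\leq4\pi n\ell+\tfrac12\,\omega\cdot\Sigma,\]
which gives (b).
\end{proof}

\begin{lemma}\label{l-finite}
For fixed $\omega$, the transverse curves of types {\rm(a)} and {\rm(b)} span finitely many rays of $\NA(M)$.
\end{lemma}
\begin{proof}
In case (a), the image of $\Sigma$ in $S$ is the closure of a one-dimensional orbit. So $(\Sigma\cap M)/\T$ is an interval whose ends are represented by points $y_1,y_2\in M'$. From a fixed basis of $\ft$ choose $\zeta$ which is not proportional to $\xi$ on the open orbit. For a closed basic $2$-form $\theta'$, with $\mu_\zeta$ as in Lemma \ref{l-moment}, we have $\iota_\xi\iota_\zeta(\theta'\wedge\eta)=d\mu_\zeta$. Hence
\[[\theta']\cdot\Sigma=c\,\bigl(\mu_\zeta(y_1)-\mu_\zeta(y_2)\bigr),\]
where $c$ does not depend on $\theta'$. On $M'$ the field $\zeta$ is proportional to $\xi$, so $\mu_\zeta$ is locally constant there. Thus the ray of $\Sigma$ is determined by $\zeta$ and two components of $M'$.

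In case (b), basic forms restricted to $M'$ descend to the projective orbifold $S^G$. The ray of $\Sigma$ is then determined by the homology class of its image in $S^G$. These images are curves of bounded degree with respect to a K\"ahler class, so they lie in finitely many homology classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cone}]
Let the $\Sigma_i$ represent the finitely many rays spanned by $K^T$-negative transverse rational curves of types (a) and (b). Let $\mathcal C$ be the right hand side of the asserted equality. It is a closed subcone of $\NA(M)$. Suppose that it is a proper subcone. Then there is a nef class $\gamma$, not transversely K\"ahler, which is positive on $\mathcal C\setminus\{0\}$.

For $a\gg0$ the class $\beta=a\gamma-(K^T+\omega)$ is positive on $\NA(M)\setminus\{0\}$, hence transversely K\"ahler. Apply Proposition \ref{p-curve} to $a\gamma=K^T+(\omega+\beta)$. We get a $K^T$-negative transverse rational curve $\Sigma$ with $\gamma\cdot\Sigma=0$. Since $\omega\cdot\Sigma\leq(\omega+\beta)\cdot\Sigma$, it is of type (a) or (b) for $\omega$. So $[\Sigma]\in\mathcal C\setminus\{0\}$, a contradiction.
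\end{proof}

\section{The minimal model program with scaling}\label{s-mmp}

In this section $M$ is irregular.

\subsection{Finite generation}
Let $R=\bigoplus_{m\geq0}R_m$, where $R_m=H^0(Y,mK_Y)$ is the space of algebraic sections. Let $\sigma\subset\ft$ be the cone of all $\zeta$ which are nonnegative on the weights of $R_0=\OO(\hat Y)$. It is a pointed rational polyhedral cone containing $\xi$ in its interior.

\begin{lemma}\label{l-weight}
For every nonzero $\zeta\in\sigma$ there is $c>0$ such that $\langle\chi,\zeta\rangle\geq cm$ for every $m$ and every weight $\chi$ of $R_m$.
\end{lemma}
\begin{proof}
By linearity we may assume that $\zeta$ is the primitive generator of an extremal ray of $\sigma$. As $\dim\T\geq2$, this ray lies in the boundary of $\sigma$. So there is a nonconstant weight vector $f\in R_0$ of $\zeta$-weight zero. Let $f(y)\neq0$. All $\zeta$-weights of $R_0$ are nonnegative, so the backward limit $y_0$ of $y$ under $\partial_\zeta$ exists in $\hat Y$. Since $f(y_0)=f(y)\neq0$, it lies in the smooth variety $Y$.

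Choose local coordinates $x_0,\dots,x_n\in R_0$ at $y_0$ which are $\zeta$-homogeneous. Their weights are nonnegative integers, not all zero. An element of $R_m$ is a power series in the $x_j$ times $(dx_0\wedge\dots\wedge dx_n)^{m}$, so its $\zeta$-weights are at least $m$.
\end{proof}

\begin{proposition}\label{p-fg}
The ring $R$ is finitely generated. Consequently $P=\Proj R$ is a normal $G$-variety, the projective morphism $P\to\hat Y$ is small and is an isomorphism over $Y$, and $K_P$ is $\Q$-Cartier and ample over $\hat Y$.
\end{proposition}
\begin{proof}
Fix a rational Reeb field. By \eqref{e-weights} and Lemma \ref{l-weight}, there is a rational number $c>0$ such that
\[R=\bigoplus_{k\geq cm\geq0}H^0\bigl(S,\lfloor m(K_S+\Delta)+kL\rfloor\bigr).\]
Choose a rational $C>c$ such that $K_S+\Delta+CL$ is ample. It suffices to treat the subrings $k\geq Cm$ and $cm\leq k\leq Cm$, and we may pass to Veronese subrings of finite index. The first is then the section ring of two ample divisors. The second is the adjoint ring of $K_S+\Delta+cL$ and $K_S+\Delta+CL$. Both of these are klt adjoint divisors with an ample summand in the boundary, so this ring is finitely generated by \cite[Corollary 1.1.9]{BCHM10}.

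Since $R_m=H^0(\hat Y,mK_{\hat Y})$, the remaining statements are \cite[Lemma 6.2]{KM98}.
\end{proof}

\subsection{Wall crossing}

\begin{proof}[Proof of Theorem \ref{t-mmp}]
Let $P_o=P\setminus Y$ be the fiber over the vertex. It is projective and has codimension $\geq2$. Let $f_a$ be nonconstant weight vectors generating $R_0$. Choose $m$ so that $mK_P$ is very ample over $\hat Y$, and weight vectors $s_j$ generating the $R_0$-module $R_m$. Put $\lambda_j=\lambda(s_j)/m$, which is positive by Lemma \ref{l-weight}. The volume form
\[v=e^{\sum|f_a|^2}\Bigl(\sum|s_j|^2\Bigr)^{1/m}\]
is a $\T$-invariant metric on $K_P$, and its curvature $\Omega$ is a K\"ahler form on $P$. On $Y$ we have $\Omega=\kappa+dd^c\varphi$ with $\varphi=\log(v/\vol)$. The function
\[h=\partial_\xi\varphi=\sum\lambda(f_a)|f_a|^2+\frac{\sum\lambda_j|s_j|^2}{\sum|s_j|^2}\]
extends to a positive proper function on $P$, strictly increasing along nonconstant trajectories. Every $z\in P$ has a backward limit, and
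\[h(z^-)=\min\{\lambda_j\mid s_j(z)\neq0\}.\]
If $z\in P_o$, then $h(z^+)$ is the corresponding maximum. If $z\in Y$, then $h$ tends to infinity in forward time, and we write $h(z^+)=\infty$.

Let $c_1>\dots>c_l>0$ be the values of $h$ on the fixed locus $P^G\subset P_o$, and let $F_i=P^G\cap\{h=c_i\}$. Put $c_0=\infty$ and $t_i=1/c_i$. For $c_i<c<c_{i-1}$, the set
\[Y_i=\{z\in P\mid h(z^-)<c<h(z^+)\}\]
is nonempty, Zariski open, $G$-invariant and independent of $c$. Clearly $Y_1=Y$. Every trajectory in $Y_i$ meets the compact set $\{h=c\}$ exactly once. So the radial flow is proper, and its quotient $M_i$ is identified with this level set.

Let $t=1/c$. On $Y$ we have $t\Omega=(d\eta+t\kappa)+dd^c(t\varphi-\rho)$. By Lemma \ref{l-min}, the restriction of the K\"ahler form $t\Omega$ to $\{h=c\}$ is given on $Y\cap Y_i$ by
\[d\eta+t\kappa+dd^c(t\varphi-\rho)_{\min}.\]
The complement of $Y\cap Y_i$ in $Y_i$ has codimension $\geq2$. Hence this reduced K\"ahler form represents the transform of $\alpha_t$, which proves (1).

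\begin{claim}
$Y_i$ is klt.
\end{claim}
\begin{proof}
Choose $c\in(c_i,c_{i-1})$ rational and different from every $\lambda_j$. Let $\xi_1$ be a rational point of $\ft$, so close to $\xi$ that the signs of the $\lambda_j-c$ and $\lambda(f_a)$ do not change when $\xi$ is replaced by $\xi_1$. By the formulas for $h(z^\pm)$, $Y_i$ is both the stable and the semistable locus of $P$ for the resulting $\C^*$-action and the linearization $K_P$ shifted by $c$.

By \eqref{e-weights}, $Y_i/\C^*$ is therefore the log canonical model of a klt pair $(S_1,\Delta_1+H)$, where $H$ is $\Q$-linearly equivalent to a positive multiple of the ample divisor $L_1$. The induced pair on $Y_i/\C^*$ is klt. Its log pullback to $Y_i$ is $(Y_i,H')$, where $H'\geq0$ is the preimage of the transform of $H$, as one checks on $Y\cap Y_i$. \'Etale locally, the quotient map is a smooth morphism followed by a finite one. So $(Y_i,H')$ is klt by \cite[Proposition 5.20]{KM98}. Since $K_P$ is $\Q$-Cartier, $Y_i$ is klt.
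\end{proof}

Put $Y_{l+1}=\emptyset$, $N_i^+=Y_i\setminus Y_{i+1}$ and $N_i^-=Y_{i+1}\setminus Y_i$. Then $N_i^+$ is the union of the nonconstant trajectories starting on $F_i$, and $N_i^-$ is the union of those ending on $F_i$. In particular $N_i^-\subset P_o$, so $Y_i\dashrightarrow Y_{i+1}$ is a birational contraction for $i<l$.

Let $x\in F_i$ and pick $s=s_j$ with $s(x)\neq0$, so that $\lambda_j=c_i$. On the invariant affine open set $U=\{s\neq0\}$ choose coordinates $(z,z_+,z_-)$ as in Lemma \ref{l-fixed}. The limit maps $N_i^\pm\to F_i$ are given there by $(z,0,0)$, so they are morphisms. The fiber of $N_i^+$ over $x$ is $A_x$. It is nonempty and connected by Lemma \ref{l-fixed}. The $f_a$ vanish on $\{z_+=0\}$, so this set has codimension $\geq2$, and $\dim A_x\geq2$ by the same lemma.

Let $\rho_+$ be the function of $z_+\neq0$ which vanishes on the unit sphere and satisfies $\partial_\xi\rho_+=1$. Define $\rho_-$ similarly in terms of $z_-$, with $\partial_\xi\rho_-=-1$. Then $dd^c\rho_\pm$ are the transverse K\"ahler forms of weighted Sasakian spheres. The volume forms
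\[e^{-c_i\rho_+}|s|^{2/m}\qquad\text{and}\qquad e^{c_i\rho_-}|s|^{2/m}\]
are invariant under $\xi$ and $\partial_\xi$. Their curvatures are $-c_i\,dd^c\rho_+$ and $c_i\,dd^c\rho_-$. Since $c_i>0$, the class $K^T$ is negative on the fibers of $N_i^+$ and positive on the fibers of $N_i^-$. This proves (2).

Finally $Y_l=N_l^+$, and $B=F_l\subset P_o$ has dimension at most $n-1$. This proves (3).
\end{proof}

\section{Applications}\label{s-app}

We now apply these results to the Sasaki--Ricci flow. Short time existence and uniqueness are proved in \cite{SWZ10} and, for arbitrary transverse K\"ahler initial data, in \cite{BHV18}. Given the barrier of Theorem \ref{t-bpf}(3), the estimates below are those of \cite{TZ06} and \cite{CT15}.

\begin{proof}[Proof of Theorem \ref{t-flow}]
Let $\kappa_0=-\Ric^T(\omega_0)$ and $\theta=\omega_0+T\kappa_0$. The class $\alpha=[\theta]$ is nef, and Theorem \ref{t-bpf} applies to $\alpha/T$. Write
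\[\omega(t)=\omega_0+t\kappa_0+dd^cu,\qquad\dot u=\log\frac{\omega(t)^n}{\omega_0^n},\qquad u(0)=0.\]
Let $\square=\partial_t-\Delta_{\omega(t)}$, acting on basic functions. On local transversals our flow is a K\"ahler--Ricci flow, so the usual computations give
\begin{gather*}
\square(t\dot u-u-nt)=-\tr_\omega\omega_0,\qquad\square\bigl((T-t)\dot u+u+nt\bigr)=\tr_\omega\theta,\\
\square\log\tr_{\omega_0}\omega\leq C\tr_\omega\omega_0,\qquad\square\log\tr_\omega\omega_0\leq C\tr_\omega\omega_0.
\end{gather*}
The maximum principle on $M$ gives $u\leq C$. By the first identity it then gives $\dot u\leq C$.

Suppose that $N\neq Y$, and let $\psi$ be as in Theorem \ref{t-bpf}(3), so that $\theta+dd^c\psi\geq\delta'\omega_0$ for some $\delta'>0$. Put $Q=(T-t)\dot u+u+nt-\psi$. Then $\square Q\geq\delta'\tr_\omega\omega_0$ outside $N$, and $Q$ tends to $+\infty$ along $N$ on compact time intervals. For $A\gg0$, the functions $\log\tr_{\omega_0}\omega-AQ$ and $\log\tr_\omega\omega_0-AQ$ are thus bounded above by their suprema at $t=0$. As $Q\leq C-\psi$, we get
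\[C^{-1}e^{A\psi}\omega_0\leq\omega(t)\leq Ce^{-A\psi}\omega_0.\]
The interior estimates of \cite{SW12} now bound all derivatives of $\omega(t)$ on compact subsets of $M\setminus N$, and convergence follows.

Suppose that the transverse Ricci curvature stays bounded near a point of $N$. Then $\omega(t)\geq c\,\omega_0$ near this point. If $V$ is a component of $N$ through it, of transverse dimension $d$, we get $\alpha^d\cdot V=\lim[\omega(t)]^d\cdot V>0$. This contradicts Theorem \ref{t-bpf}(2), and (1) is proved.

The volume at time $t$ is a constant multiple of $\bigl(t\alpha+(T-t)[\omega_0]\bigr)^n$. It tends to zero if and only if $\alpha^n=0$, that is, if and only if $N=Y$. In this case $\alpha$ is the pullback of a K\"ahler class by $\pi:Y\to B$. So $\alpha^k\cdot[\omega_0]^{n-k}$ is positive for $k=\dim B$ and zero for larger $k$, which gives (2).
\end{proof}

\begin{corollary}
For a compact Sasakian manifold the following are equivalent.
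\begin{enumerate}
\item $K^T$ is nef.
\item $K^T\cdot\Sigma\geq0$ for every transverse rational curve $\Sigma$.
\item The Sasaki--Ricci flow exists for all time for one, or for every, initial form.
\end{enumerate}
They never hold if $M$ is irregular. In that case the flow starting from $d\eta$ becomes singular exactly at the time $t_1$ of Theorem \ref{t-mmp}.
\end{corollary}
\begin{proof}
The equivalence of (1) and (2) follows from Theorem \ref{t-cone}, applied with arbitrarily small $\omega$. By Theorem \ref{t-flow}(1) and short time existence, the flow exists exactly as long as $[\omega_0]+tK^T$ is transversely K\"ahler. So (1) and (3) are equivalent.

Let $M$ be irregular. By Theorem \ref{t-mmp}, $\alpha_t$ is transversely K\"ahler for $t<t_1$. For $x\in F_1$, the fiber $A_x\subset Y$ has positive transverse dimension. Near it, $K^T$ is represented by $-c_1\,dd^c\rho_+$ and the function $\rho-\rho_+$ is basic. So $\alpha_{t_1}$ vanishes on $A_x$, and it is not transversely K\"ahler.
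\end{proof}

\end{document}
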